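\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}

\title[Explicit bounds on $\zeta(s)$ in the critical strip]{Explicit bounds on $\zeta(s)$ in the critical strip with doubly exponentially small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M06, 11M26; Secondary: 11Y35}
\keywords{Riemann zeta-function, explicit formula, zero-free half-plane, extreme values.}

\begin{document}

\begin{abstract}
Yang proved that $|\zeta(\sigma_k+it)|\le 1.546\,t^{1/(2^k-2)}\log t$ for $t\ge3$ on the lines $\sigma_k=1-k/(2^k-2)$, $k\ge4$. Using the recently established zero-free half-plane $\Re s>7/8$, we lower the exponent to $2^{-3-2^{k-4}}$ for every $k\ge5$, with the same constant and the same range of $t$. For $k\ge20$ we obtain the constant $0.645$ and the exponent $2^{-2^k/8}$. Both are close to optimal: for large $k$ the constant cannot be lowered to $0.644$, and no fixed constant admits the exponent $2^{-(1+\varepsilon)2^k}$.
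\end{abstract}

\maketitle

\section{Introduction}
Many explicit results on prime numbers depend on estimates for the Riemann zeta-function just to the left of the $1$-line. Van der Corput's method singles out the lines
\[
\sigma_k:=1-\eta_k,\qquad \eta_k:=\frac{k}{2^k-2},
\]
and on these Yang \cite[Thm.\ 1.1]{Yan} proved that
\begin{equation}\label{yang}
|\zeta(\sigma_k+it)|\le1.546\,t^{1/(2^k-2)}\log t,\qquad k\ge4,\ t\ge3.
\end{equation}
For large $k$, Vinogradov's method gives a smaller exponent at the cost of a larger constant. Refining work of Ford \cite{For}, Bellotti \cite{Bel} showed that
\[
|\zeta(\sigma+it)|\le70.6995\,t^{4.43795(1-\sigma)^{3/2}}\log^{2/3}t,\qquad 1/2\le\sigma\le1,\ t\ge3,
\]
and Heath-Brown \cite{HB} obtained the exponent $\frac12(1-\sigma)^{3/2}+\varepsilon$ with an unspecified constant. On the line $\sigma_k$, these exponents decay only exponentially in $k$.

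In 2026, OpenAI \cite{Ope} proved the quasi-Riemann hypothesis in the form
\begin{equation}\label{qrh}
\zeta(s)\ne0,\qquad \Re s>7/8.
\end{equation}
This result is contained in a preprint, accompanied by a Lean formalisation, and we use it as a black box throughout. Slightly wider half-planes appear in \cite{Liu,XS}. Given \eqref{qrh}, a classical argument of Littlewood \cite[\S14.2]{Tit} shows that $\zeta(\sigma+it)\ll_{\sigma,\varepsilon}t^\varepsilon$ for $\sigma>7/8$. The implied constant is unbounded as $\varepsilon\to0$. It remains to ask how small the exponent in \eqref{yang} can be when the constant is held fixed. We show that the answer is doubly exponentially small.

\begin{theorem}\label{thm1}
Let $k\ge5$ be an integer and $\theta_k:=2^{-3-2^{k-4}}$. Then
\[
|\zeta(\sigma_k+it)|\le1.546\,t^{\theta_k}\log t,\qquad t\ge3.
\]
\end{theorem}

For $k=5,6,7,8$, the exponents $\frac1{30},\frac1{62},\frac1{126},\frac1{254}$ in \eqref{yang} become $\frac1{32},\frac1{128},\frac1{2048},\frac1{524288}$. If the shape of \eqref{yang} is relaxed, we can remove the power of $t$ altogether for $\sigma\ge7/8$, and lower it on the remaining line $\sigma_4=5/7$. Let $\gamma$ be Euler's constant, and put
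\[
I(x):=\int_0^x\frac{e^u-1}{u}\,du=\sum_{n\ge1}\frac{x^n}{n\cdot n!}.
\]

\begin{theorem}\label{thm2}
Let $t\ge e^{30}$ and $L:=8\log(\frac14\log t)$. Then
\begin{equation}\label{uniform}
|\zeta(\sigma+it)|\le e^\gamma L\exp\big(I((1-\sigma)L)\big),\qquad 7/8\le\sigma\le1.
\end{equation}
Moreover,
\begin{equation}\label{k4}
|\zeta(5/7+it)|\le t^{81/1148}\exp\Big(\frac{\log t}{20\log\log t}+2\sqrt{\log t}\Big).
\end{equation}
\end{theorem}

In \eqref{uniform} we have $I((1-\sigma)L)<(\frac14\log t)^{8(1-\sigma)}$. The case $\sigma=1$ reads $|\zeta(1+it)|\le8e^\gamma\log(\frac14\log t)$, which has the correct order of magnitude \cite[Ch.\ VIII]{Tit}. For earlier explicit bounds on this line, see \cite{HLY,HT}.

The gain in \eqref{k4} is modest. Although $81/1148<1/14$, the bound beats \eqref{yang} only for extremely large $t$. Smaller exponents are also known if the constant is left unspecified: \eqref{qrh}, convexity and Bourgain's bound \cite{Bou} give $13/196+\varepsilon$.

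\subsection{The best constant and the best exponent}
For $C>0$, let $\theta_k^*(C)$ be the least $\theta\ge0$ such that
\begin{equation}\label{shape}
|\zeta(\sigma_k+it)|\le C\,t^{\theta}\log t\qquad\text{for all }t\ge3.
\end{equation}

\begin{theorem}\label{thm3}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $1/2\le\Theta\le7/8$, and suppose that $\zeta(s)\neq0$ for $\Re s>\Theta$. Then $\theta_k^*(0.645)\le2^{-(1-\Theta)2^k}$ for all $k\ge20$.
\item For any $C,\varepsilon>0$, we have $\theta_k^*(C)>2^{-(1+\varepsilon)2^k}$ for all sufficiently large $k$.
\item If $C\le0.644$, then $\liminf_{k\to\infty}\theta_k^*(C)>0$.
\end{enumerate}
\end{theorem}

By \eqref{qrh} we may take $\Theta=7/8$. Hence, for each $C\ge0.645$,
\begin{equation}\label{twosided}
2^{-(1+o(1))2^k}\le\theta_k^*(C)\le2^{-2^k/8}\qquad(k\to\infty).
\end{equation}
In particular $\log(1/\theta_k^*(C))$ has order exactly $2^k$, whereas the bounds of Yang and Bellotti have exponents of size $e^{-O(k)}$. On the Riemann hypothesis, part (a) replaces the $8$ in \eqref{twosided} by $2$. Pintz \cite{Pin} refers to a recently announced proof of that hypothesis. We have not examined it and do not use it.

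\subsection{Approach}
We use the explicit formula in place of exponential sums. The closest earlier work assumes the Riemann hypothesis. It includes the bounds of Chandee--Soundararajan \cite{CS} and Carneiro--Chandee \cite{CC}, and the explicit estimates of Simoni\v c \cite{Sim}. Our test function comes from the extremal minorant of the Poisson kernel used in that setting (see \cite{CC,CCM}). We evaluate the sum over primes by a second application of the explicit formula at $t=0$, as in \cite{LLS}.

When only \eqref{qrh} is assumed, we can also exploit the zeroes to the left of the critical line. We pair each zero $\rho$ with $1-\overline\rho$ and divide the test function by a hyperbolic cosine, a device from the theory of discriminant bounds \cite{Poi} (compare \cite{Ste}). This halves the coefficient of $\log t$, which is what lets us keep the constant $1.546$ for small $k$. The lower bound in Theorem \ref{thm3} combines Dirichlet's approximation theorem with a Fej\'er kernel, in the manner of Montgomery \cite{Mon}.

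\subsection{Structure of this paper}
In \S\ref{sec2} we bound $\log|\zeta(s)|$ by a family of linear functions of $\log t$, and deduce \eqref{uniform}. In \S\ref{sec3} we prove Theorem \ref{thm1} and \eqref{k4}. Theorem \ref{thm3} is proved in \S\ref{sec4}.

\section{An explicit bound on $\log|\zeta(s)|$}\label{sec2}
We write $\ell:=\log t$ and $\psi:=\Gamma'/\Gamma$, and denote non-trivial zeroes by $\rho=\beta+i\tau$. We use three standard facts: $\Re\psi(z)\le\log|z|$ for $\Re z\ge1$; $0<(\sigma-1)\zeta(\sigma)\le1$ for $0<\sigma\le1$; and $\sum_\rho\tau^{-2}=0.046\ldots<0.05$.

In this section $\Theta\in[1/2,7/8]$ is such that $\zeta(s)\ne0$ for $\Re s>\Theta$, and $\delta:=1-\Theta$. We allow two choices of a weight $\omega$ on $[0,\infty)$, and put $\kappa:=\omega(0)$:
\begin{enumerate}[label=(\Roman*)]
\item $\omega(u)=1$, so that $\kappa=1$;
\item $\Theta=7/8$ and $\omega(u)=1/(1+e^{-3u/4})$, so that $\kappa=1/2$.
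\end{enumerate}
In case (II), $\omega'$ decreases from $3/16$ to $0$. Given $\Theta\le\sigma\le1$ and $L\ge8$, set
\[
\eta:=1-\sigma,\qquad a:=\sigma-\Theta,\qquad y:=aL,
\]
and define the elementary integral
\begin{equation}\label{Jdef}
J:=e^{\eta L}\int_0^1e^{-\delta Lv}\Big(e^{-(1+y)v}+\frac{2y+1}{e^y+1}\,v\Big)\,dv.
\end{equation}

For a real function $g$ on $[0,\infty)$ with Laplace transform $G$, and for $w:=\Theta+it$, let
\begin{align*}
E_t(g):={}&\Re G(w-1)-\sum_\rho\Re G(w-\rho)+\frac{g(0)}2\Big(\Re\psi\Big(1+\frac w2\Big)-\log\pi\Big)\\
&-\int_0^\infty(g(u)-g(0))\frac{e^{-\Theta u}\cos tu}{e^{2u}-1}\,du.
\end{align*}
Where necessary, $G(w-1)$ is understood by analytic continuation.

\begin{lemma}[Explicit formula]\label{weil}
Let $t$ be real. If $g$ is continuous and piecewise $C^1$, with $g(u),g'(u)\ll e^{-cu}$ for some $c>\delta$, then
\[
\sum_{n\ge2}\frac{\Lambda(n)}{n^\Theta}g(\log n)\cos(t\log n)=E_t(g).
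\]
Also, $-\Re\frac{\zeta'}{\zeta}(w+b)=E_t(e^{-bu})$ whenever $b>0$ and $w+b\ne1$.
\end{lemma}
\begin{proof}
The first statement is Weil's formula \cite{Wei} for the even test function $g(|u|)e^{(1/2-\Theta)|u|}\cos tu$. With $s=w+b$, the second is the identity
\[
-\Re\frac{\zeta'}{\zeta}(s)=\Re\frac1{s-1}-\sum_\rho\Re\frac1{s-\rho}+\frac12\Re\psi\Big(1+\frac s2\Big)-\frac12\log\pi.\qedhere
\]
\end{proof}

For $b>0$ and $u\ge0$, define
\[
m_b(u):=e^{-bu}-\frac{\sinh(b\max\{L-u,0\})}{\cosh bL+1},\qquad M_b:=m_b(0)=\frac2{e^{bL}+1}.
\]
Note that $e^{-bL}\le M_b$, and put
\[
M:=\int_a^\infty M_b\,db=\frac2L\log(1+e^{-y}).
\]
Below, $\Var$ denotes total variation on $(0,\infty)$.

\begin{lemma}\label{kernel}
The function $m_b(|u|)$ is positive definite, and
\begin{gather}
0<m_b(u)\le\min\{e^{-bu},M_b\},\quad |m_b'|\le bM_b,\quad |m_b'(0)|+\Var m_b'\le4bM_b,\label{ker1}\\
\int_a^\infty bM_b\,db\le\frac34M,\qquad \int_a^\infty\!\!\int_0^Lm_b(u)e^{\delta u}\,du\,db\ge J.\label{ker2}
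\end{gather}
\end{lemma}
\begin{proof}
Direct integration gives
\[
\int_0^\infty m_b(u)\cos xu\,du=\frac{b}{b^2+x^2}\cdot\frac{1+\cos Lx}{1+\cosh bL}\ge0.
\]
So $m_b(|u|)$ is positive definite, and in particular $m_b\le M_b$. On $[0,L]$ we have
\[
m_b(u)=\frac{e^{-bu}+e^{-bL}\cosh bu}{\cosh bL+1}.
\]
Hence $m_b>0$ and $|m_b'|\le bm_b$, and $m_b'$ increases on each of $(0,L)$ and $(L,\infty)$. Let $r:=b/(\cosh bL+1)\le bM_b$. Then $m_b'$ starts at $-r$, jumps by $-r$ at $L$, and tends to $0$. Thus $\Var m_b'=3r$, and \eqref{ker1} follows.

Since $\log(1+e^{-bL})\le M_b$, integration by parts gives
\[
\int_a^\infty bM_b\,db\le\Big(a+\frac2L\Big)M\le\frac34M.
\]
Finally, for $u=L(1-v)$ with $0\le v\le1$,
\[
m_b(u)=e^{-bL(1+v)}+\Big(2e^{-bL}-\frac1{\cosh bL+1}\Big)\sinh bLv.
\]
The bracket is positive. Using $\sinh x\ge x$ and integrating over $b$, we obtain
\begin{align*}
L\int_a^\infty m_b(u)\,db&\ge\frac{e^{-y(1+v)}}{1+v}+v\Big(2(1+y)e^{-y}-\frac{2y}{e^y+1}-2\log(1+e^{-y})\Big)\\
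&\ge e^{-y}\Big(e^{-(1+y)v}+\frac{2y+1}{e^y+1}\,v\Big).
\end{align*}
The last step uses $1+v\le e^v$ and $2\log(1+x)\le x+x/(1+x)$ for $x\ge0$. Multiplying by $e^{\delta L(1-v)}$ and integrating over $v$ completes the proof, as $\delta L-y=\eta L$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{main}
In either case \textup{(I)} or \textup{(II)}, if $\Theta\le\sigma\le1$, $L\ge8$ and $\ell\ge\delta L+8$, then
\[
\log|\zeta(\sigma+it)|\le A+B\ell,
\]
where
\[
B:=\frac\kappa L\log(1+e^{-y}),\qquad A:=\gamma+\log L+I(\eta L)-J+6B.
\]
\end{lemma}
\begin{proof}
By continuity we may assume $\sigma>\Theta$. Let $b>0$ with $b\ne\delta$. Put $q_b:=\omega m_b$, with Laplace transform $Q_b$, and $g_b(u):=e^{-bu}-q_b(u)$. By \eqref{ker1}, $g_b\ge0$. For $u\ge L$ we have $g_b(u)=(1-\omega(u))e^{-bu}$, so Lemma \ref{weil} applies to $g_b$. Subtracting its two identities gives
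\[
-\Re\frac{\zeta'}{\zeta}(w+b)=\sum_{n\ge2}\frac{\Lambda(n)}{n^\Theta}g_b(\log n)\cos(t\log n)+E_t(q_b).
\]
The sum is largest at $t=0$. Therefore
\begin{align}
-\Re\frac{\zeta'}{\zeta}(w+b)&\le-\frac{\zeta'}{\zeta}(\Theta+b)+E_t(q_b)-E_0(q_b)\notag\\
&=-\frac{\zeta'}{\zeta}(\Theta+b)-Q_b(-\delta)-Z(t)+Z(0)+R_1+R_2+R_3,\label{split}
\end{align}
where
\begin{gather*}
Z(t):=\sum_\rho\Re Q_b(\Theta+it-\rho),\qquad R_1:=\Re Q_b(-\delta+it),\\
R_2:=\frac{\kappa M_b}2\Big(\Re\psi\Big(1+\frac w2\Big)-\psi\Big(1+\frac\Theta2\Big)\Big),\\
R_3:=\int_0^\infty(q_b(u)-q_b(0))\frac{e^{-\Theta u}(1-\cos tu)}{e^{2u}-1}\,du.
\end{gather*}

\emph{The zeroes.} The zeroes $\rho$ and $1-\overline\rho$ together contribute
\[
\int_0^\infty m_b(u)h(u)\cos((t-\tau)u)\,du,\qquad h(u):=\omega(u)\big(e^{-(\Theta-\beta)u}+e^{-(\Theta-1+\beta)u}\big)
\]
to $Z(t)$; a zero with $\beta=1/2$ contributes half of this. Since $1-\Theta\le\beta\le\Theta$, the function $h(|u|)$ is positive definite. This is clear in case (I). In case (II),
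\[
h(u)=\frac{\cosh((\beta-1/2)u)}{\cosh(3u/8)},
\]
and it is classical that $\cosh(c_1u)/\cosh(c_2u)$ is positive definite for $|c_1|\le c_2$. A product of positive definite functions is positive definite, so $Z(t)\ge0$.

Next let $z:=\Theta-\rho$, so that $0\le\Re z\le3/4$. Two integrations by parts give
\[
|\Re Q_b(z)|\le\tau^{-2}\big(\tfrac34q_b(0)+|q_b'(0)|+\Var q_b'\big).
\]
By \eqref{ker1}, $|q_b'(0)|+\Var q_b'$ is at most $4bM_b$ in case (I). In case (II), the terms $\omega m_b'$ and $\omega'm_b$ contribute at most $(4b+\frac b2)M_b$ and $(\frac38+\frac b2)M_b$ respectively. In both cases,
\[
Z(0)\le0.05\,(5b+\tfrac34)M_b.
\]

\emph{The terms $R_j$.} For $\Re z=-\delta$ we have
\begin{equation}\label{Qsplit}
Q_b(z)=\int_0^Lq_b(u)e^{-zu}\,du+\frac{e^{-(b+z)L}}{b+z}-\int_L^\infty(1-\omega(u))e^{-(b+z)u}\,du.
\end{equation}
Take $z=-\delta+it$. The derivative of $q_b(u)e^{\delta u}$ is at most $(b+\frac3{16}+\delta)M_be^{\delta u}$ in modulus, and $\delta\ge1/8$. Integrating by parts, the first term is at most $(8b+5)M_be^{\delta L}/t$ in modulus. Each of the other two is at most $M_be^{\delta L}/t$, since $(1-\omega(u))e^{(\delta-b)u}$ is non-increasing and $1-\omega\le1/2$. Hence
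\[
R_1\le e^{-8}(8b+7)M_b.
\]
From $t\ge e^9$ and $\psi(1+\Theta/2)\ge\psi(5/4)>-0.23$, we get
\[
R_2\le\tfrac12\kappa M_b(\ell-0.46).
\]
In case (I), $R_3\le0$. In case (II) we have $q_b(u)-q_b(0)\le\frac3{16}M_bu$. As $2u/(e^{2u}-1)\le e^{-u}$, this gives $R_3\le\frac3{16}\cdot\frac8{15}M_b=0.1M_b$.

\emph{The pole.} By \eqref{Qsplit},
\[
-Q_b(-\delta)=-\frac{e^{(\delta-b)L}}{b-\delta}-\int_0^Lm_b(u)e^{\delta u}\,du+\int_0^\infty(1-\omega(u))m_b(u)e^{\delta u}\,du.
\]
The last integral vanishes in case (I). In case (II) it is at most
\[
8M_b\big(\tfrac15-\tfrac1{11}+\tfrac1{17}-\tfrac1{23}+\tfrac1{29}-\cdots\big)<1.28M_b.
\]
Moreover,
\[
\int_a^\infty\Big(-\frac{\zeta'}{\zeta}(\Theta+b)-\frac{e^{(\delta-b)L}}{b-\delta}\Big)\,db=\log((\sigma-1)\zeta(\sigma))+\gamma+\log L+I(\eta L).
\]
Indeed, the integrand is regular at $b=\delta$, and both sides have the same derivative in $\sigma$ and tend to $0$ as $\sigma\to\infty$. The first term on the right is at most $0$.

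We now integrate \eqref{split} over $b>a$ and apply \eqref{ker2}. This gives
\begin{align*}
\log|\zeta(\sigma+it)|\le{}&\gamma+\log L+I(\eta L)-J\\
&+\big(0.225+0.005+\tfrac12\kappa(\ell-0.46)+0.1+1.28\big)M.
\end{align*}
Since $\kappa\ge1/2$, the second line is at most $\frac12\kappa(\ell+6)M=B(\ell+6)$.
\end{proof}

Letting $L$ grow with $t$, we obtain the following bound. Its case (II) is \eqref{uniform}.

\begin{lemma}\label{clean}
In either case \textup{(I)} or \textup{(II)}, let $\Theta\le\sigma\le1$, $\ell\ge30$ and $L:=\delta^{-1}\log(4\kappa\delta\ell)$. Then
\[
\log|\zeta(\sigma+it)|\le\gamma+\log L+I(\eta L).
\]
\end{lemma}
\begin{proof}
We have $L\ge2\log60>8$, and $x:=\delta L$ satisfies $2<x\le\log2\ell\le\ell-8$. So Lemma \ref{main} applies. Since $y\le x$ and $e^{\eta L}=4\kappa\delta\ell e^{-y}$, the first term in \eqref{Jdef} gives
\[
J\ge\frac{\kappa\ell e^{-y}}{L}\cdot\frac{4x(1-e^{-2x-1})}{2x+1}\ge1.5\,B\ell\ge B(\ell+6).\qedhere
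\]
\end{proof}

\section{Bounds on $\zeta(s)$ in the critical strip}\label{sec3}
We use three published estimates, each valid for $t\ge3$:
\begin{align}
|\zeta(1+it)|&\le0.6443\log t,\label{ht}\\
|\zeta(1/2+it)|&\le0.618\,t^{1/6}\log t,\label{hpy}\\
|\zeta(1/2+it)|&\le66.7\,t^{27/164}.\label{py}
\end{align}
They are due to Hoo--Teo \cite{HT}, Hiary--Patel--Yang \cite{HPY} and Patel--Yang \cite{PY} respectively.

\subsection{Proof for small $t$}
\begin{lemma}\label{small}
If $3/4\le\sigma\le1$ and $t\ge3$, then $|\zeta(\sigma+it)|\le0.6443\,t^{(1-\sigma)/2}\log t$.
\end{lemma}
\begin{proof}
Let $s=\sigma+it$. By \eqref{qrh}, every zero has $\beta\le(1+\sigma)/2$, so $|s-\rho|\le|1+it-\rho|$. The Hadamard product for $\xi(s)=(s-1)\pi^{-s/2}\Gamma(1+s/2)\zeta(s)$ therefore gives $|\xi(s)|\le|\xi(1+it)|$. Hence
\[
\log\Big|\frac{\zeta(s)}{\zeta(1+it)}\Big|\le\frac12\int_\sigma^1\Re\psi\Big(1+\frac{x+it}2\Big)\,dx\le\frac{1-\sigma}2\log t,
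\]
and the result follows from \eqref{ht}.
\end{proof}

Since $\log(1.546/0.6443)>0.875$, Theorem \ref{thm1} holds whenever $(\eta_k/2-\theta_k)\ell\le0.875$. This covers $\ell\le16$ for $k=5$, $\ell\le21$ for $k=6$, $\ell\le32$ for $k=7$, and $\ell\le55$ for $k\ge8$.

\subsection{Proof for $k=6$ and $k=7$}
We apply case (II) of Lemma \ref{main} with the values of $L$ in Table \ref{tab}. The condition $\ell\ge L/8+8$ holds throughout each listed range. For the rows with $k=6,7$ it suffices to check that
\begin{equation}\label{check}
A+B\ell\le\log1.546+\theta_k\ell+\log\ell
\end{equation}
on that range. The right side is concave in $\ell$, so on a bounded range only the two endpoints need be checked. On an unbounded range it is enough to check the left endpoint and that $B\le\theta_k$. All these inequalities hold with the tabulated $A$ and $B$. The closest is $9.201<9.206$, at $k=7$, $L=40$, $\ell=2200$.

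\begin{table}[ht]
\centering
\caption{Values in case (II) of Lemma \ref{main}. Here $I(\eta L)$ and $J$ are rounded, and the entries for $A$ and $B$ are upper bounds.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|l|c|}
\hline
$k$&$\sigma$&$L$&$I(\eta L)$&$J$&$A$&\multicolumn{1}{c|}{$B$}&range of $\ell$\\
\hline
5&$7/8$&8&1.318&1.534&2.71&0.0434&$[16,72]$\\
&&16&3.684&2.889&4.28&0.0217&$[72,200]$\\
&&20&5.580&4.070&5.19&0.0174&$[200,500]$\\
&&25&9.090&6.382&6.60&0.0139&$[500,\infty)$\\
\hline
6&$28/31$&8&0.954&1.238&2.60&0.0367&$[21,70]$\\
&&16&2.433&1.837&4.05&0.0154&$[70,200]$\\
&&20&3.482&2.285&4.85&0.0113&$[200,500]$\\
&&28&6.590&3.679&6.87&0.0067&$[500,\infty)$\\
\hline
7&$17/18$&12&0.797&0.873&3.09&0.0151&$[32,150]$\\
&&24&1.951&0.900&4.84&0.00361&$[150,600]$\\
&&32&3.023&0.997&6.09&0.00161&$[600,1300]$\\
&&36&3.684&1.079&6.78&0.001096&$[1300,2200]$\\
&&40&4.449&1.187&7.54&0.000755&$[2200,5000]$\\
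&&48&6.371&1.496&9.33&0.000366&$[5000,\infty)$\\
\hline
\end{tabular}
\end{table}

\subsection{The lines $\sigma_5$ and $\sigma_4$}
These lines lie to the left of $7/8$, so we interpolate. Let $f(s):=(s-1)\zeta(s)/s$. For $1/2\le\Re s\le1$ we have $|f(s)|\le|\zeta(s)|$. If also $|\Im s|\le3$, then first-order Euler--Maclaurin summation gives
\begin{equation}\label{fsmall}
|f(s)|\le\frac{|s+1|}{2|s|}+\frac{|s-1|}{2\Re s}<5.
\end{equation}
We need the following special case of a theorem of Rademacher \cite[Thm.\ 2]{Rad}.

\begin{lemma}[Phragm\'en--Lindel\"of principle]\label{pl}
Suppose that $|f(s)|\le C_1|s+100|^{b_1}$ on $\Re s=1/2$ and $|f(s)|\le C_2|s+100|^{b_2}$ on $\Re s=7/8$, where $b_1\ge b_2$. Then, for $0\le\lambda\le1$ and $\Re s=\frac12\lambda+\frac78(1-\lambda)$,
\[
|f(s)|\le\big(C_1|s+100|^{b_1}\big)^\lambda\big(C_2|s+100|^{b_2}\big)^{1-\lambda}.
\]
\end{lemma}

Fix $t$ with $\ell\ge16$. At this height, replacing $f$ by $\zeta$ and $|s+100|$ by $t$ changes the logarithms of the bounds below by less than $10^{-6}$.

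Consider first $k=5$. Choose a row of Table \ref{tab} with $k=5$ whose range contains $\ell$. Checking endpoints as for \eqref{check}, we find that
\begin{equation}\label{check5}
A+B\ell\le0.55+\tfrac{11}{768}\ell+\log\ell.
\end{equation}
On $\Re s=7/8$ we may take $C_2=e^A$ and $b_2=B$. For $\log|\Im s|\ge L/8+8$ this is Lemma \ref{main}. At lower heights, as $L\le25$, Lemma \ref{small} and \eqref{fsmall} give $|f(s)|<15<e^A$. On $\Re s=1/2$ we may take $C_1=0.618\,\ell/e$ and $b_1=1/6+1/\ell$. This follows from \eqref{hpy}, \eqref{fsmall} and $\log x\le(\ell/e)x^{1/\ell}$. Lemma \ref{pl} with $\lambda=1/9$, followed by \eqref{check5}, now gives
\begin{align*}
\log|\zeta(5/6+it)|&\le\tfrac19\big(\log(0.618\,\ell)+\tfrac16\ell\big)+\tfrac89(A+B\ell)+10^{-6}\\
&\le0.4355+\tfrac1{32}\ell+\log\ell.
\end{align*}
As $\log1.546>0.4356$, this proves Theorem \ref{thm1} for $k=5$.

To prove \eqref{k4}, take $L=4\log\ell$ and
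\[
b_2=B=\frac{\log2}{2L},\qquad\log C_2=\gamma+\log L+I(L/8)+6B.
\]
By Lemma \ref{main}, these are admissible for $\log|\Im s|\ge L/8+8$. At lower heights, Lemma \ref{small} and \eqref{fsmall} give $|f(s)|\le Le^{L/128+1/2}\le C_2$. By \eqref{py} and \eqref{fsmall} we may take $C_1=66.7$ and $b_1=27/164$. Now $I(L/8)\le\sqrt\ell$, $\log L\le0.61\sqrt\ell$ and $\gamma+6B\le0.77$. Lemma \ref{pl} with $\lambda=3/7$ therefore gives
\[
\log|\zeta(5/7+it)|\le\frac{81}{1148}\ell+\frac{\log2}{14}\cdot\frac{\ell}{\log\ell}+0.92\sqrt\ell+2.25,
\]
which implies \eqref{k4}. This completes the proof of Theorem \ref{thm2}.

\subsection{Proof for $k\ge8$}
Let $\eta=\eta_k$, so that $\eta\le4/127<\delta/2$. With $L=L(\ell)$ as in Lemma \ref{clean}, put
\[
\varphi(\ell):=\gamma+\log L+I(\eta L)-\log\ell.
\]
That lemma says that $|\zeta(\sigma_k+it)|\le e^{\varphi(\ell)}\log t$ for $\ell\ge30$. We have
\begin{equation}\label{deriv}
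\ell\varphi'(\ell)=\frac{e^{\eta L}}{\delta L}-1.
\end{equation}
The next lemma holds in both cases (I) and (II).

\begin{lemma}\label{ends}
Let $30\le\ell_0\le\ell_1$, $L_1:=L(\ell_1)$ and $D:=e^{\eta L_1}/(\delta L_1)$. Suppose that
\[
\varphi'(\ell_0)<0,\qquad\varphi(\ell_0)\le\log C,\qquad\varphi(\ell_1)+\max\{0,D^2-2D\}\le\log C.
\]
Then $|\zeta(\sigma_k+it)|\le Ct^{1/\ell_1}\log t$ for $\ell\ge\ell_0$.
\end{lemma}
\begin{proof}
The right side of \eqref{deriv} is convex in $L$ and negative at $\ell_0$. It therefore changes sign at most once beyond $\ell_0$, and the maximum of $\varphi$ on $[\ell_0,\ell_1]$ occurs at an endpoint. If $\ell=z\ell_1$ with $z\ge1$, then $\ell\varphi'(\ell)\le Dz^{\eta/\delta}\le D\sqrt z$. Integrating,
\[
\varphi(\ell)-\frac{\ell}{\ell_1}\le\varphi(\ell_1)+2D(\sqrt z-1)-z\le\varphi(\ell_1)+D^2-2D.\qedhere
\]
\end{proof}

We apply this in case (II) with $C=1.546$, $\ell_0=55$ and $\ell_1=1/\theta_k$. At $\ell_0$ we have $L=20.96\ldots$ and $I(\eta L)<0.788$. Thus $\varphi'(\ell_0)<0$ and $\varphi(\ell_0)<0.41<\log C$.

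At $\ell_1$ we have $L_1=(2^{k-1}+8)\log2$, so
\[
e^{\eta L_1}=2^{k/2+9\eta}\le1.22\cdot2^{k/2},\qquad D\le29\cdot2^{-k/2}<2.
\]
For $k=8$, $I(\eta L_1)<8.07$ and $\varphi(\ell_1)<0.03$. For $k=9$, $I(\eta L_1)<10$ and $\varphi(\ell_1)<0$. For $k\ge10$, the bounds $e^\gamma L_1\le2^k$ and $I(x)\le e^x$ give
\[
\varphi(\ell_1)\le k\log2+1.22\cdot2^{k/2}-(3+2^{k-4})\log2<0.
\]
Lemma \ref{ends} now completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm3}}\label{sec4}

\subsection{The upper bound}
Let $k\ge20$, so that $\eta=\eta_k<2\cdot10^{-5}$. For $\ell\le100$, part (a) follows from Lemma \ref{small}, because $0.6443e^{50\eta}<0.645$.

For larger $\ell$ we use Lemma \ref{ends} in case (I), with $C=0.645$, $\ell_0=100$ and $\ell_1=2^{\delta2^k}$. At $\ell_0$ we have $\delta L\ge\log50$ and $L\le8\log50$. Hence $\varphi'(\ell_0)<0$ and $e^{\varphi(\ell_0)}<0.56$.

Next, $(2^k-8)\log2\le L_1\le(2^k+2)\log2$. This gives $\eta L_1\le k\log2+10^{-4}$ and $D<12$. Comparing Taylor coefficients shows that $(x-2)I(x)\le e^x$ for $x\ge0$, so
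\[
I(\eta L_1)\le\frac{1.001\cdot2^k}{k\log2-2}\le0.0845\cdot2^k.
\]
On the other hand, $\log\ell_1\ge0.0866\cdot2^k$ and $\gamma+\log L_1\le k$. Therefore
\[
\varphi(\ell_1)+\max\{0,D^2-2D\}\le k-0.002\cdot2^k+120<\log0.645,
\]
and part (a) follows.

\subsection{The lower bound for the exponent}
Implied constants here may depend on $C$ and $\varepsilon$. Let $k$ be large, and put
\[
\eta:=\eta_k,\qquad L:=(1+\varepsilon)2^k\log2,\qquad x:=e^L.
\]
Suppose for a contradiction that \eqref{shape} holds with $\theta=1/x$. By \eqref{fsmall}, for all real $v$,
\begin{equation}\label{hyp}
\log|f(\sigma_k+iv)|\le x^{-1}\log(|v|+3)+\log\log(|v|+3)+O(1).
\end{equation}

By \eqref{qrh}, $\log f(s)$ is holomorphic for $\Re s>7/8$. By the Borel--Carath\'eodory theorem, it grows at most logarithmically in each smaller half-plane. For $\Re s>1$,
\[
\log f(s)=\sum_{n\ge2}\frac{\Lambda(n)}{n^s\log n}-\int_0^\infty\frac{e^u-1}{u}e^{-su}\,du.
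\]
The Fej\'er kernel $K(v):=(1-\cos Lv)/(\pi Lv^2)$ is non-negative, with Fourier transform $\max\{0,1-|u|/L\}$. Hence
\begin{equation}\label{fejer}
\begin{split}
\int_{-\infty}^\infty K(v)\log f(s+iv)\,dv={}&\sum_{2\le n\le x}\frac{\Lambda(n)}{n^s\log n}\Big(1-\frac{\log n}L\Big)\\
&-\int_0^L\frac{e^u-1}u\Big(1-\frac uL\Big)e^{-su}\,du.
\end{split}
\end{equation}
This holds first for $\Re s>1$, and then for $\Re s>7/8$ by analytic continuation.

By Dirichlet's theorem, there is an integer $1\le j\le6^{\pi(x)}$ such that $T:=jx$ satisfies $\cos(T\log p)\ge1/2$ for all primes $p\le x$. For large $k$ we have $\log T\le x$. Take real parts in \eqref{fejer} at $s=\sigma_k+iT$. Since $\int K=1$ and $\int K(v)\log(|v|+4)\,dv\ll1$, \eqref{hyp} shows that the left side is at most
\[
x^{-1}\log T+\log\log T+O(1)\le L+O(1)\ll2^k.
\]

On the right side, the integral is $O(x/T)=O(1)$ by partial integration, and the proper prime powers contribute $O(1)$. Every prime contributes a non-negative amount. We keep only those with $L-2/\eta<\log p\le L-1/\eta$. By Mertens' theorem, their reciprocals sum to
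\[
\log\frac{\eta L-1}{\eta L-2}+O\Big(\frac1L\Big)\gg\frac1{\eta L}.
\]
Their contribution is therefore
\[
\gg\frac{e^{\eta L}}{(\eta L)^2}\gg\frac{2^{(1+\varepsilon)k}}{k^2}.
\]
This is a contradiction for large $k$, which proves part (b).

\subsection{The lower bound for the constant}
Hoo and Teo \cite{HT} showed that \eqref{ht} is sharp, to the precision stated, at $t_0=17.7477$. In particular $|\zeta(1+it_0)|>0.644\log t_0$. Since $\zeta(\sigma_k+it_0)\to\zeta(1+it_0)$, part (c) follows on taking $t=t_0$ in \eqref{shape}.

\section{Conclusion and future work}
We have found the order of magnitude of $\log(1/\theta_k^*(C))$, but not its asymptotic value. Montgomery's conjecture on the extreme values of $\zeta(s)$ \cite{Mon} suggests that the lower bound in \eqref{twosided} is the truth. Our method falls short of this by a factor of $8$ in the top exponent, and by a factor of $2$ on the Riemann hypothesis. The same factor of $2$ separates Littlewood's conditional upper bound for $|\zeta(1+it)|$ from the known lower bound.

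We have also not lowered the exponent on the line $\sigma_4$ while keeping the constant $1.546$. The points $(\frac12,\frac16)$, $(\frac57,\frac1{14})$ and $(\frac78,0)$ are collinear, so interpolating between \eqref{hpy} and the line $\sigma=7/8$ cannot beat $1/14$. Progress here by our method would need a much wider zero-free half-plane, or a sub-Weyl bound with a small constant.

\end{document}
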